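\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ex}{{\mathbb E}}
\renewcommand{\L}{{\mathcal L}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Spectral gap and entropy decay for zero-range processes]{Sharp spectral
gap and uniform Beckner inequalities for inhomogeneous zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zero-range processes with site-dependent jump rates are studied without any
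smallness condition on the inhomogeneity. For nondecreasing rates with bounded
successive ratios, the spectral gap of the mean-field process is determined, for
all numbers of sites and particles, up to a factor depending only on the ratio
bound: it is the mean jump rate divided by the largest variance of an occupation
number. For Lipschitz rates that increase only on average, a uniform entropy
inequality is proved. It implies that on every graph, the modified logarithmic
Sobolev, Beckner, and logarithmic Sobolev constants are bounded below by a fixed
multiple of those of a single particle. For nondecreasing Lipschitz rates, a
necessary and sufficient condition for uniform Beckner inequalities follows.
The proofs combine Bochner identities with a reduction to one occupation number
and a random erasure of sites.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Poincar\'e, Beckner, and logarithmic Sobolev inequalities measure how fast a
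reversible Markov chain forgets its initial state \cite{BoTe06,DiSa96}. For particle
systems, one needs to know how their constants depend on the numbers of sites and
particles, for instance in the theory of hydrodynamic limits \cite{KiLa99}.
The zero-range process is the basic model with a conservation law. Its invariant
measure is a product measure conditioned on the number of particles, and the
question is how much of the tensorization property survives the conditioning.

We first fix the setting. There are $L\ge2$ sites and $N\ge1$ particles. Site $x$
carries a rate function $c_x:\N=\{0,1,\ldots\}\to[0,\infty)$ with $c_x(0)=0$ and
$c_x(k)>0$ for $k\ge1$. The mean-field process on
$\Omega_N=\{\eta\in\N^L:\sum_x\eta_x=N\}$ has the generator
$$
  \L f(\eta)=\frac1L\sum_{x,y}c_x(\eta_x)\big(f(\eta-e_x+e_y)-f(\eta)\big)
$$
and the reversible probability measure
$$
  \pi_N(\eta)=\frac1{Z_N}\prod_xw_x(\eta_x),\qquad
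  w_x(k)=\frac{1}{c_x(1)\cdots c_x(k)}.
$$
All sites have the same mean jump rate $z_N=\pi_N[c_x(\eta_x)]=Z_{N-1}/Z_N$.
Let $\E_N(f,g)=-\pi_N[f\L g]$. We set $\phi_\alpha(s)=(s^\alpha-s)/(\alpha-1)$
for $1<\alpha\le2$, $\phi_1(s)=s\log s$, and
$\Ent^\alpha(f)=\pi_N[\phi_\alpha(f)]-\phi_\alpha(\pi_N[f])$, $\Ent=\Ent^1$.
The spectral gap $\lambda_P$, the Beckner constant $\lambda_B(\alpha)$, and the
log-Sobolev constant $\lambda_L$ are the best constants in
$$
  \lambda_P\Var(f)\le\E_N(f,f),\quad
  \lambda_B(\alpha)\Ent^\alpha(f)\le\E_N(f,\phi_\alpha'(f)),\quad
  \lambda_L\Ent(f)\le\E_N(\sqrt f,\sqrt f),
$$
where $f>0$. The modified log-Sobolev constant is $\lambda_M=\lambda_B(1)$.
For every reversible chain,
\begin{equation}\label{1.rel}
  \max\Big\{\frac{\lambda_M}{3},\frac{4(\alpha-1)}{\alpha}\lambda_P\Big\}
  \le\lambda_B(\alpha)\le2\lambda_P.
\end{equation}
The lower bounds are due to Adamczak, Polaczyk, and Strzelecki
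\cite[Section 2]{APS22}, and the upper bound follows by linearization.

So far, the spectral gap has been determined one class of rates at a time.
Landim, Sethuraman, and Varadhan \cite{LSV96} treated identical rates satisfying
\begin{equation}\label{1.lsv}
  |c_x(k+1)-c_x(k)|\le\Delta,\quad c_x(k+k_0)-c_x(k)\ge\delta_0,\quad
  c_x(k+1)\ge\delta_0\quad\mbox{for }k\ge0,
\end{equation}
with constants $\Delta,\delta_0>0$ and $k_0\ge1$; also see \cite{Cap04}.
Morris \cite{Mor06} solved the case of constant rates by a coupling argument,
and Nagahata \cite{Nag10} the case $c_x(k)=k^\gamma$, $0<\gamma<1$.
For site-dependent rates, the Bochner method of Boudou et al.\ \cite{BCDP06} gives
$\lambda_P\ge\delta$ if all increments $c_x(k+1)-c_x(k)$ are at least $\delta$.
This bound is void as soon as one increment vanishes.

For the entropy, Caputo, Dai Pra, and Posta \cite{CDP09} applied the Bakry-Emery
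approach \cite{BaEm85} to rates whose increments lie in a short interval
$[\delta,\Delta]$. Under a restriction of the same kind, Fathi and Maas
\cite{FaMa16} obtained curvature bounds, and J\"ungel and Yue \cite{JuYu17}, whose
paper is our starting point, proved that
\begin{equation}\label{1.jy}
  \lambda_B(\alpha)\ge\alpha\delta-(3+2^{\alpha-2}-\alpha)(\Delta-\delta).
\end{equation}
For $\alpha=1$, Hermon and Salez \cite{HeSa21} removed the restriction, and Caputo,
M\"unch, and Salez \cite{CMS24} removed the dependence on $\Delta$. All these
results need positive increments. The non-monotone rates \eqref{1.lsv} were
handled by the martingale method when they are identical \cite{CaPo07,DaPo05}.
Jankowski \cite{Jan06} extended the log-Sobolev inequality on cubes of $\Z^d$
to site-dependent rates under an additional technical hypothesis.
We are not aware of a uniform bound on $\lambda_M$ for site-dependent
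non-monotone rates; the difficulty is pointed out in \cite[Section 4.3]{CDP09}.

We prove two main results. The first one is a single formula for the spectral gap.
If $c_x(k)\le c_x(k+1)\le Ac_x(k)$ for all $x$ and $k\ge1$, then
\begin{equation}\label{1.gap}
  \frac{1}{CA^8}\,\frac{z_N}{\max_x\Var(\eta_x)}\le\lambda_P
  \le\frac{z_N}{\max_x\Var(\eta_x)}
\end{equation}
with a universal constant $C$ (Theorem \ref{thm.gap}). Thus, one occupation
number is always a nearly optimal test function. The rates may be bounded or
grow exponentially, they may have flat pieces of any length, and no relation
between the rates of different sites is assumed. By \eqref{1.rel}, this also gives
the order of $\lambda_B(\alpha)$ for each fixed $\alpha>1$.

The second result is an entropy inequality, uniform in $L$ and $N$, for a class
of site-dependent rates containing \eqref{1.lsv} (Theorem \ref{thm.ent}).
It is stronger than the modified log-Sobolev inequality, and it lifts entropy
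inequalities from one particle to $N$ particles on an arbitrary graph
(Theorem \ref{thm.graph}). It also allows us to characterize the nondecreasing
Lipschitz rates with uniform Beckner inequalities (Theorem \ref{thm.iff}).
We do not determine the order of $\lambda_M$ when it degenerates, as it does
for bounded rates.

For \eqref{1.gap}, we keep the second-order term in the Bochner identity and
obtain one Schr\"odinger form for each site. This idea was used for continuous spins
by Helffer \cite{Hel98} and Ledoux \cite{Led01}, and with a conservation law by Barthe
and Cordero-Erausquin \cite{BaCo13}. The new points are that each form reduces to
dimension one at the cost of a factor two, and that an inequality of Cram\'er-Rao
type allows at most one of the forms to be degenerate. For the entropy, we combine
a one-site estimate in the spirit of \cite{CaPo07,DaPo05,LuYa93} with conditioning
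on random sets of sites, as in \cite{CLV21}. The new point is to erase each site with
a probability that depends on its occupation number. The erased sites then form a
system with increasing rates, and no two-block estimate is needed.

Section \ref{sec.boch} develops the Bochner method. The mean-field results are proved
in Section \ref{sec.zrp} and applied to general graphs in Section \ref{sec.graph}.
The Appendix contains the one-dimensional estimates.

\section{The Bochner method}\label{sec.boch}

For a function $f$ on $\Omega_N$ and $\zeta\in\Omega_{N-1}$, we write
$$
  f_x(\zeta)=f(\zeta+e_x),\quad \bar f=\frac1L\sum_xf_x,\quad\na_xf=f_x-\bar f,\quad
  V_x(\zeta)=c_x(\zeta_x+1)-c_x(\zeta_x).
$$
The same notation is used for other particle numbers, with $z_0=0$ and $\E_0=0$.
Then $\L f(\eta)=\sum_xc_x(\eta_x)(\bar f(\eta-e_x)-f(\eta))$, and the definitions
give
\begin{align}
  \pi_N[c_x(\eta_x)G(\eta-e_x)]&=z_N\pi_{N-1}[G]\quad\mbox{for all }
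  G:\Omega_{N-1}\to\R,\label{2.palm}\\
  \E_N(f,g)&=z_N\pi_{N-1}\Big[\sum_x\na_xf\,\na_xg\Big],\label{2.E}\\
  (\L f)_x&=\L f_x-V_x\na_xf.\label{2.int}
\end{align}
We abbreviate $\E_n(u)=\E_n(u,u)$. A \emph{vector field} is a family $b=(b_x)$ of
functions on $\Omega_{N-1}$ with $\sum_xb_x=0$. We set
$\na^*b(\eta)=\sum_xc_x(\eta_x)b_x(\eta-e_x)$, so that $\L=-\na^*\na$ and
\begin{equation}\label{2.adj}
  \pi_N[f\,\na^*b]=z_N\pi_{N-1}\Big[\sum_xf_xb_x\Big].
\end{equation}
The Schr\"odinger form of the site $x$ is
$$
  Q_x(u)=\E_{N-1}(u)+\pi_{N-1}[V_xu^2],\quad u:\Omega_{N-1}\to\R.
$$
For gradients, the next lemma is the Bochner identity of \cite{BCDP06}.

\begin{lemma}\label{lem.boch}
Every vector field satisfies $\pi_N[(\na^*b)^2]\le z_N\sum_xQ_x(b_x)$,
with equality if $b=\na f$.
\end{lemma}

\begin{proof}
We have $(\na^*b)_x(\zeta)=V_x(\zeta)b_x(\zeta)+\sum_yc_y(\zeta_y)b_y(\zeta-e_y+e_x)$.
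Hence, by \eqref{2.adj} and \eqref{2.palm},
$$
  \frac{\pi_N[(\na^*b)^2]}{z_N}=\pi_{N-1}\Big[\sum_xV_xb_x^2\Big]
  +z_{N-1}\pi_{N-2}\Big[\sum_{x,y}b_x(\xi+e_y)b_y(\xi+e_x)\Big],
$$
where the last term is absent if $N=1$. Since $\sum_xb_x=0$, the double sum equals
$\sum_{x,y}\na_yb_x\na_xb_y$. This is at most $\sum_{x,y}(\na_yb_x)^2$, with equality
if the matrix $(\na_yb_x)$ is symmetric, which is the case for $b=\na f$.
It remains to apply \eqref{2.E} with $N-1$ particles.
\end{proof}

\begin{corollary}\label{coro}
Let $t_x=\Var_{\pi_N}(\eta_x)/z_N$.\\
{\rm (i)} If $\lambda\sum_x\pi_{N-1}[b_x^2]\le\sum_xQ_x(b_x)$ for all vector fields,
then $\lambda_P\ge\lambda$.\\
{\rm (ii)} Every vector field satisfies $\pi_{N-1}[b_x]^2\le t_x\sum_yQ_y(b_y)$ for
all $x$.\\
{\rm (iii)} For each $x$, there is a vector field with
$\pi_{N-1}[b_x]=\sum_yQ_y(b_y)=t_x$.
\end{corollary}

\begin{proof}
For (i), take $b=\na f$, where $-\L f=\lambda_Pf$ and $f\neq0$, and use
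$\pi_N[(\L f)^2]=\lambda_P\E_N(f)$. By \eqref{2.adj}, $\na^*b$ has mean zero and
$\pi_N[\eta_x\na^*b]=z_N\pi_{N-1}[b_x]$. The Cauchy-Schwarz inequality and
Lemma \ref{lem.boch} give (ii). For (iii), take $b=\na f$, where
$-\L f=\eta_x-\pi_N[\eta_x]$.
\end{proof}

The following monotonicity property is classical \cite{Efr65}. It holds for any
number of sites, including one.

\begin{lemma}\label{lem.coup}
Let the rates be nondecreasing. For each $n\ge0$, there is a random pair $(\xi,Y)$
such that $\xi$ has law $\pi_n$ and $\xi+e_Y$ has law $\pi_{n+1}$. In particular,
$z_n\le z_{n+1}$. If $c_x(k+1)\le Ac_x(k)$ for all $x$ and $k\ge1$, then
$z_{n+1}\le2Az_n$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $\xi$ evolve as the zero-range process, and let $Y$ jump at rate $V_Y(\xi)\ge0$
to a uniformly chosen site. By \eqref{2.int}, $\xi+e_Y$ is the zero-range process
with $n+1$ particles. Any stationary law of $(\xi,Y)$ is the desired coupling.
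Next, \eqref{2.palm} gives
$$
  \frac{n+1}{z_{n+1}}=\pi_n\Big[\sum_y\frac{\xi_y+1}{c_y(\xi_y+1)}\Big].
$$
Adding a particle multiplies each summand by at least $1/A$. Thus
$(n+1)/z_{n+1}\ge n/(Az_n)$.
\end{proof}

The key observation for the spectral gap is that $Q_x$ is essentially
one-dimensional.

\begin{lemma}\label{lem.red}
Let the rates be nondecreasing, let $u:\Omega_{N-1}\to\R$, and let
$U=\pi_{N-1}[u^2|\zeta_x]^{1/2}$. Then $\pi_{N-1}[U^2]=\pi_{N-1}[u^2]$,
$\pi_{N-1}[U]\ge\pi_{N-1}[u]$, and $Q_x(U)\le2Q_x(u)$.
\end{lemma}

\begin{proof}
Since $V_x\ge0$ depends only on $\zeta_x$, it suffices to show that
$\E_{N-1}(U)\le2\E_{N-1}(u)$ for $N\ge2$. Let $\xi$ have law
$\pi_{N-2}(\cdot|\xi_x=k)$. Lemma \ref{lem.coup}, applied to the other sites,
provides $Y\neq x$ such that $\xi+e_Y$ has law $\pi_{N-1}(\cdot|\zeta_x=k)$.
Moreover, $\xi+e_x$ has law $\pi_{N-1}(\cdot|\zeta_x=k+1)$. By the triangle
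inequality in $L^2$,
$$
  (U(k+1)-U(k))^2\le\Ex\big[(u_x(\xi)-u_Y(\xi))^2\big]
  \le2\pi_{N-2}\Big[\sum_y(\na_yu)^2\,\Big|\,\xi_x=k\Big].
$$
We average over $k$ and use \eqref{2.E}, which for a function of $\zeta_x$ reads as
\begin{equation}\label{2.oned}
  \E_{N-1}(U)=\Big(1-\frac1L\Big)z_{N-1}\pi_{N-2}\big[(U(\xi_x+1)-U(\xi_x))^2\big].
\end{equation}
This finishes the proof.
\end{proof}

We turn to the entropy. Instead of the entropy production, we differentiate a smaller
functional, which is a conservative analog of the one in Wu's inequality
\cite{Wu00}. We also need the case where the target of a jump is chosen with
probability proportional to weights $p_x>0$. Then $w_x(k)$ is replaced by
$p_x^kw_x(k)$ and $\bar f$ by the weighted mean. The right-hand side of \eqref{2.palm}
and the summands in \eqref{2.E} acquire the factor $p_x$, and \eqref{2.int} is
unchanged. Unless stated otherwise, $p_x=1$. Let
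$\Psi_\alpha(s,t)=\phi_\alpha(s)-\phi_\alpha(t)-\phi_\alpha'(t)(s-t)$, which is
jointly convex on $(0,\infty)^2$ \cite{Cha04}, and define
\begin{equation}\label{2.J}
  J_\alpha(f)=z_N\pi_{N-1}\Big[\sum_xp_x\Psi_\alpha(f_x,\bar f)\Big]
  =\pi_N\Big[\sum_xc_x(\eta_x)\Psi_\alpha\big(f(\eta),\bar f(\eta-e_x)\big)\Big].
\end{equation}
We write $\Psi=\Psi_1$ and $J=J_1$. Jensen's inequality, applied to the concave
function $\phi_\alpha'$ and the mean over $x$, shows that
\begin{equation}\label{2.JE}
  \alpha J_\alpha(f)\le\E_N(f,\phi_\alpha'(f)).
\end{equation}

\begin{proposition}\label{prop}
Let $V_x\ge\delta>0$ for all $x$. Then, for all weights $p_x>0$, $1\le\alpha\le2$,
and $f>0$, it holds that $\delta\Ent^\alpha(f)\le J_\alpha(f)$. In particular,
$\lambda_B(\alpha)\ge\alpha\delta$.
\end{proposition}

\begin{remark}\rm
This removes the loss in \eqref{1.jy} and the upper bound on the increments.
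The bound $\lambda_M\ge\delta$ is known from \cite{CMS24}. Bochner arguments for
non-conservative dynamics on $\N^d$ can be found in \cite{ChWa26}.
\qed
\end{remark}

\begin{proof}
The function $H(F)=\sum_xp_x\Psi_\alpha(F_x,\bar F)$ is convex on $(0,\infty)^L$, and
$\partial_xH(F)=p_x(\phi_\alpha'(F_x)-\phi_\alpha'(\bar F))$. Let $g=e^{t\L}f$ and
$G=(g_x)_x$. By convexity, $\sum_x\partial_xH(G)\L g_x\le\L(H(G))$, and the last
function has mean zero under $\pi_{N-1}$. Hence \eqref{2.int} gives
\begin{align*}
  \frac{d}{dt}J_\alpha(g)&\le-z_N\pi_{N-1}\Big[\sum_xp_xV_x(g_x-\bar g)
  \big(\phi_\alpha'(g_x)-\phi_\alpha'(\bar g)\big)\Big]\\
  &\le-\delta\E_N(g,\phi_\alpha'(g))=\delta\frac{d}{dt}\Ent^\alpha(g).
\end{align*}
In the second step, we used that each product is nonnegative. We integrate over
$t\in(0,\infty)$ and apply \eqref{2.JE}.
\end{proof}

\section{Mean-field zero-range processes}\label{sec.zrp}

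\subsection{The spectral gap for nondecreasing rates}

\begin{theorem}\label{thm.gap}
Let $A\ge1$ and $c_x(k)\le c_x(k+1)\le Ac_x(k)$ for all $x$ and $k\ge1$. Set
$T=\max_x\Var_{\pi_N}(\eta_x)/z_N$. There is a universal constant $C$ such that,
for all $L\ge2$ and $N\ge1$,
$$
  \frac{1}{CA^8T}\le\lambda_P\le\frac1T.
$$
\end{theorem}

\begin{remark}\rm
If $c_x(k)=1$ for $k\ge1$, then $\pi_N$ is uniform and
$$
  T=\frac{(N+L)(N+L-1)(L-1)}{L^2(L+1)}.
$$
We recover the order $(1+N/L)^{-2}$ found by Morris \cite{Mor06}. The theorem also
covers the closed queueing networks $c_x(k)=r_x\min\{k,n_x\}$ with $A=2$,
for arbitrary service rates $r_x$ and numbers of servers $n_x$. This includes the
case in which most particles condense on one slow site.

Some dependence on $A$ is necessary. Let $L=N=2$, $c_1(1)=\eps^2$, $c_1(2)=1/\eps$,
and $c_2(1)=c_2(2)=1$. Then $T\sim\eps$ as $\eps\to0$, while the indicator
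function of $\{\eta_1=0\}$ shows that $\lambda_P\le1$.
\qed
\end{remark}

\begin{proof}
The upper bound follows from $\E_N(\eta_x)=(1-1/L)z_N$. For the lower bound, we write
$\pi=\pi_{N-1}$ and $\E=\E_{N-1}$. By Lemma \ref{lem.poin} (see Appendix), there is
a constant $1\le K\le CA^2$ such that
\begin{equation}\label{3.poin}
  \Var_\pi(U)\le Kt_x\E(U)\quad\mbox{for all functions $U$ of }\zeta_x.
\end{equation}

{\em Step 1: One site.} The form $Q_x$ is positive definite, since $V_x\ge0$ and
$V_x>0$ on $\{\zeta_x=0\}$. Let $s_x$ be the maximum of $\pi[U]^2/Q_x(U)$ over the
nonzero functions $U$ of $\zeta_x$. Because of $Q_x(|U|)\le Q_x(U)$, there is a
maximizer $U_x\ge0$ with $\pi[U_x]=1$ and $Q_x(U_x)=1/s_x$. We apply
Lemma \ref{lem.red} to the component $b_x$ from Corollary \ref{coro} (iii) and find
that $s_x\ge t_x/2$. Then \eqref{3.poin} yields
\begin{equation}\label{3.var}
  \Var_\pi(U_x)\le\frac{Kt_x}{s_x}\le2K.
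\end{equation}
For an arbitrary function $u$ and $U$ as in Lemma \ref{lem.red},
\begin{equation}\label{3.schr}
  \pi[u^2]=\Var_\pi(U)+\pi[U]^2\le(Kt_x+s_x)Q_x(U)\le6Ks_xQ_x(u).
\end{equation}
We number the sites such that $s_1=\max_xs_x$ and set $M=1+2K$. If $s_1\le32KM^2T$,
the theorem follows from \eqref{3.schr} and Corollary \ref{coro} (i).
From now on, let $s_1>32KM^2T$.

{\em Step 2: Only one site is degenerate.} We claim that
\begin{equation}\label{3.sum}
  s_*:=\sum_{y\neq1}s_y\le48T.
\end{equation}
Define $u=\min\{U_1,1\}$ and, for $y\neq1$, $h_y=\min\{U_y,M\}$ and
$\omega_y=s_y/s_*$. Truncation does not increase the forms, so $Q_1(u)\le1/s_1$ and
$Q_y(h_y)\le1/s_y$. By \eqref{3.var},
$$
  \pi[1-u]\le\Var_\pi(U_1)^{1/2}\le\frac1{4M},\qquad
  \pi[h_y]\ge1-\frac{\pi[U_y^2]}{4M}\ge\frac34.
$$
Hence $h=\sum_{y\neq1}\omega_yh_y$ satisfies $0\le h\le M$ and $\pi[uh]\ge1/2$.
Consider the vector field
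$$
  b_1=uh,\qquad b_y=-\omega_yuh_y\quad\mbox{for }y\neq1.
$$
The inequality $\E(uv)\le2\|u\|_\infty^2\E(v)+2\|v\|_\infty^2\E(u)$ gives
$$
  Q_y(uh_y)\le\frac2{s_y}+\frac{2M^2}{s_1},\qquad Q_1(uh)\le2\E(h)+\frac{2M^2}{s_1}.
$$
Since $h_y$ depends only on $\zeta_y$, we have $h(\xi+e_1)-h(\xi)=0$ and
$h(\xi+e_y)-h(\xi)=\omega_y(h_y(\xi_y+1)-h_y(\xi_y))$ for $y\neq1$. A sum of squares
decreases under centering, so \eqref{2.E} and \eqref{2.oned} imply that
$$
  \E(h)\le\frac{L}{L-1}\sum_{y\neq1}\omega_y^2\E(h_y)
  \le2\sum_{y\neq1}\frac{\omega_y^2}{s_y}=\frac2{s_*}.
$$
Altogether, $\sum_xQ_x(b_x)\le6/s_*+4M^2/s_1$. By Corollary \ref{coro} (ii),
$$
  \frac14\le\pi[b_1]^2\le\frac{6T}{s_*}+\frac{4M^2T}{s_1}\le\frac{6T}{s_*}+\frac18,
$$
and this is \eqref{3.sum}.

{\em Step 3: Use of the conservation law.} Let $b$ be any vector field. Because of
$b_1=-\sum_{y\neq1}b_y$, both $\pi[b_1^2]$ and $\sum_{y\neq1}\pi[b_y^2]$ are bounded by
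$$
  \Big(\sum_{y\neq1}\pi[b_y^2]^{1/2}\Big)^2\le6Ks_*\sum_{y\neq1}Q_y(b_y),
$$
where we used \eqref{3.schr} and the Cauchy-Schwarz inequality.
Corollary \ref{coro} (i) and \eqref{3.sum} show that $1/\lambda_P\le576KT$.
\end{proof}

\subsection{Entropy decay for non-monotone rates}

We allow for bounded perturbations of the weights of uniformly increasing rates.

\begin{assumption}\label{ass}
There are constants $\delta,\Delta>0$, $B>1$ and rate functions $\tilde c_x$, with
weights $\tilde w_x$, such that for all $x$ and $k\ge0$,
$$
  |c_x(k+1)-c_x(k)|\le\Delta,\quad
  \delta\le\tilde c_x(k+1)-\tilde c_x(k)\le\Delta,\quad
  \frac1B\le\frac{\tilde w_x(k)}{w_x(k)}\le B.
$$
\end{assumption}

\begin{theorem}\label{thm.ent}
Under Assumption \ref{ass}, there is a constant $C=C(\delta,\Delta,B)$ such that,
for all $L\ge2$, $N\ge1$, and $f>0$,
\begin{equation}\label{3.ent}
  \Ent(f)\le CJ(f).
\end{equation}
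In particular, $\lambda_M\ge1/C$ and $\lambda_B(\alpha)\ge1/(3C)$ for $1<\alpha\le2$.
\end{theorem}

\begin{remark}\rm
By Lemma \ref{lem.lsv}, the assumption holds for all rates satisfying \eqref{1.lsv},
with constants depending only on $\Delta$, $\delta_0$, and $k_0$. The theorem thus
extends the result of Caputo and Posta \cite{CaPo07} to site-dependent rates.
A direct comparison of the two invariant measures would produce a constant
that is exponential in $L$.
\qed
\end{remark}

\begin{proof}
We write $a\lesssim b$ if $a\le Cb$ with $C=C(\delta,\Delta,B)$, and $a\asymp b$ if
also $b\lesssim a$. Note that $B^{-2}\le c_x(k)/\tilde c_x(k)\le B^2$ for $k\ge1$, so
$c_x(k)\asymp k$. Lemmas \ref{lem.block} and \ref{lem.conc} apply, as explained before
their statements. Let $\ell_0$ be the constant in these lemmas.

{\em Step 1: The one-site estimate.} We claim that in any system with $\ell$ sites
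and $n$ particles satisfying Assumption \ref{ass},
\begin{equation}\label{3.one}
  \sum_x\Ent\big(\pi_n[f|\eta_x]\big)\lesssim J(f)+\Ent(f).
\end{equation}
For $\ell\le\ell_0$, this follows from Jensen's inequality. Let $\ell>\ell_0$ and
$n\ge1$, and fix $x$. We denote by $m$ the law of $\eta_x$ and set
$h(k)=\pi_n[f|\eta_x=k]$ and $X=\sum_{y\neq x}c_y(\eta_y)$. By \eqref{2.palm},
for $0\le k<n$,
$$
  \gamma(k):=m(k+1)c_x(k+1)=z_n\pi_{n-1}(\zeta_x=k)
  =\frac{m(k)}{\ell-1}\pi_n[X|\eta_x=k]\asymp m(k)\frac{n-k}{\ell}.
$$

Lemma \ref{lem.block}, applied to the sites $y\neq x$, provides a rate function
$\hat c$ with increments $\asymp1$ and weights $\hat w$ such that $m\asymp\tilde m$,
where
$$
  \tilde m(k)\propto\tilde w_x(k)(\ell-1)^{n-k}\hat w(n-k).
$$
This is the invariant law of a two-site process with rates $\tilde c_x$, $\hat c$ and
target weights $1$, $\ell-1$. We have $\Ent_m(h)\lesssim\Ent_{\tilde m}(h)$, because
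$\Ent_m(h)=\inf_{t>0}m[\Psi(h,t)]$, and $\tilde m(k+1)\tilde c_x(k+1)\asymp\gamma(k)$.
Hence, Proposition \ref{prop} gives
$$
  \Ent_m(h)\lesssim\sum_{k<n}\gamma(k)
  \big(\Psi(h(k+1),r_k)+(\ell-1)\Psi(h(k),r_k)\big),
$$
where $r_k=(h(k+1)+(\ell-1)h(k))/\ell$. The elementary bounds
$$
  \frac{(s-t)^2}{2\max\{s,t\}}\le\Psi(s,t)\le\frac{(s-t)^2}{t}
$$
and $\ell r_k\ge\max\{h(k),h(k+1)\}$ show that the second term is at most eight times
the first one.

We compare $r_k$ with $r_k'=\pi_{n-1}[\bar f|\zeta_x=k]$. We have
$h(k+1)=\pi_{n-1}[f_x|\zeta_x=k]$, and \eqref{2.palm} for the sites $y\neq x$ yields
$$
  r_k'=\frac{h(k+1)+(\ell-1)h'(k)}{\ell},\qquad
  h'(k)=\frac{\pi_n[fX|\eta_x=k]}{\pi_n[X|\eta_x=k]}.
$$
Since $X\asymp n-k$ on $\{\eta_x=k\}$, it follows that $h'(k)\asymp h(k)$ and
$r_k'\asymp r_k$. For $s,r,r'>0$ and $u=\log(r'/r)$, Young's inequality gives
$$
  \Psi(s,r)=\Psi(s,r')+\Psi(r',r)+(s-r')u\le2\Psi(s,r')+\Psi(r',r)+r'(e^u-1-u).
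$$
If $r\asymp r'$, the last two terms are $\lesssim(r-r')^2/r$. Using $r_k\ge h(k)/2$,
we infer that
$$
  \Psi(h(k+1),r_k)\lesssim\Psi(h(k+1),r_k')+\frac{(h'(k)-h(k))^2}{h(k)}.
$$
By the convexity of $\Psi$, the first term is at most
$\pi_{n-1}[\Psi(f_x,\bar f)|\zeta_x=k]$. By Lemma \ref{lem.conc}, applied to the sites
$y\neq x$ and the density $f/h(k)$, the second term is
$\lesssim\Ent(f|\eta_x=k)/(n-k)$. Since $\pi_n[\Ent(f|\eta_x)]\le\Ent(f)$, we arrive at
$$
  \Ent_m(h)\lesssim z_n\pi_{n-1}[\Psi(f_x,\bar f)]+\frac1\ell\Ent(f).
$$
Summation over $x$ proves \eqref{3.one}.

{\em Step 2: Random blocks.} We return to the full system and write $\pi=\pi_N$ and
$$
  j_x(\eta)=c_x(\eta_x)\Psi\big(f(\eta),\bar f(\eta-e_x)\big),\qquad
  D(S)=\pi[\Ent(f|\eta_{S^c})],
$$
where $S$ is a set of sites. Then $J(f)=\pi[\sum_xj_x]$. Given $\eta_{S^c}$, the sites
in $S$ form a zero-range system. The sum $\sum_{x\in S}\Psi(f_x,t)$ is minimal when $t$
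is the mean of $f_x$ over $S$. Therefore, by \eqref{2.J},
\begin{equation}\label{3.sub}
  \mbox{the functional $J$ of this subsystem is at most }
  \pi\Big[\sum_{x\in S}j_x\,\Big|\,\eta_{S^c}\Big].
\end{equation}
For $x\in S$, the chain rule for the entropy gives
$D(S)-D(S\setminus\{x\})=\pi[\Ent(\pi[f|\eta_{S^c},\eta_x]\,|\,\eta_{S^c})]$.
Thus, \eqref{3.one} and \eqref{3.sub} show that
$$
  \sum_{x\in S}\big(D(S)-D(S\setminus\{x\})\big)\le C_1\big(J(f)+D(S)\big),
  \qquad C_1\lesssim1.
$$
Let $S$ contain each site independently with probability $\theta$, and let
$g(\theta)=\Ex[D(S)]$. The expectation of the left-hand side is $\theta g'(\theta)$.
We integrate the resulting differential inequality and obtain
\begin{equation}\label{3.block}
  \Ent(f)=g(1)\le\theta^{-C_1}\big(g(\theta)+J(f)\big)\quad\mbox{for }0<\theta\le1.
\end{equation}

{\em Step 3: Erasure.} Set $\theta=B^{-2}$ and
$\theta_x(k)=\tilde w_x(k)/(Bw_x(k))\in[\theta,1]$. Let $\eta$ have law $\pi$, and let
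the variables $\tau_x$ be uniform on $[0,1]$, independent of each other and of $\eta$.
Define
$$
  S=\{x:\tau_x\le\theta\}\ \subset\ S'=\{x:\tau_x\le\theta_x(\eta_x)\}.
$$
Let $\mathcal G$ be generated by $(S,\eta_{S^c},\tau_{S^c})$ and $\mathcal G'$ by
$(S',\eta_{(S')^c})$. Then $\mathcal G'\subset\mathcal G$, and the law of $\eta$ given
$\mathcal G$ is $\pi(\cdot|\eta_{S^c})$. By Jensen's inequality,
$$
  g(\theta)=\Ex[\Ent(f|\mathcal G)]\le\Ex[\Ent(f|\mathcal G')].
$$
Given $\mathcal G'$, the law of $\eta_{S'}$ is proportional to
$\prod_{x\in S'}w_x(\eta_x)\theta_x(\eta_x)$, hence to
$\prod_{x\in S'}\tilde w_x(\eta_x)$, on the configurations with the correct number of
particles. It is the invariant measure for the rates $\tilde c_x$.
Proposition \ref{prop}, the argument for \eqref{3.sub}, and $\tilde c_x\le B^2c_x$ give
$$
  \delta\Ent(f|\mathcal G')\le B^2\,\Ex\Big[\sum_{x\in S'}j_x\,\Big|\,\mathcal G'\Big].
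$$
Therefore, $g(\theta)\le B^2J(f)/\delta$, and \eqref{3.ent} follows from
\eqref{3.block}. The last statement is a consequence of \eqref{2.JE} and \eqref{1.rel}.
\end{proof}

\subsection{A criterion for uniform Beckner inequalities}

For a rate function $c$ with weights $w$, let $W(z)=\sum_kw(k)z^k$. Whenever
$W(z)<\infty$, let $\mu^z(k)=w(k)z^k/W(z)$, and let $v(z)$ be the variance of $\mu^z$.

\begin{theorem}\label{thm.iff}
Let $\mathcal C$ be a family of rate functions with $0\le c(k+1)-c(k)\le\Delta$ for
all $k\ge0$. Consider all mean-field processes with rates in $\mathcal C$, $L\ge2$, and
$N\ge1$. The following statements are equivalent:\\
{\rm (i)} The spectral gaps are bounded away from zero.\\
{\rm (ii)} The constants $\lambda_B(\alpha)$, $1\le\alpha\le2$, are bounded away from
zero.\\
{\rm (iii)} There is $T_0$ such that $W(z)<\infty$ and $v(z)\le T_0z$ for all
$c\in\mathcal C$ and $z>0$.
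\end{theorem}

\begin{proof}
By \eqref{1.rel}, (ii) implies (i). If (iii) holds, Lemma \ref{lem.block} with $\ell=1$
verifies Assumption \ref{ass} with $\tilde c=\hat c$, and Theorem \ref{thm.ent}
gives (ii).

Suppose that all gaps are at least $\lambda>0$. We put the same $c\in\mathcal C$ on all
sites and fix $z<z_*=\lim_{k\to\infty}c(k)$. Let $L\to\infty$, where $N$ is the integer
part of $L$ times the mean of $\mu^z$. The local central limit theorem shows that
$z_N\to z$ and that the law of $\eta_1$ converges to $\mu^z$. The test function $\eta_1$
gives $\lambda\Var(\eta_1)\le z_N$, so $v(z)\le z/\lambda$ by Fatou's lemma. Since
$v=(z\partial_z)^2\log W$, it follows that $\log W(z)\le z/\lambda$. If $z_*$ were
finite, the sequence $w(k)z_*^k$ would be nondecreasing and $W(z)\to\infty$ as
$z\nearrow z_*$. Hence $z_*=\infty$, and (iii) holds.
\end{proof}

\section{Application: Zero-range processes on graphs}\label{sec.graph}

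Let $q_{xy}=q_{yx}\ge0$ be the conductances of a connected graph on the $L$ sites.
The process in which a particle jumps from $x$ to $y$ at rate $q_{xy}c_x(\eta_x)$ is
again reversible for $\pi_N$. We denote its constants by $\lambda_P^q$, $\lambda_M^q$,
$\lambda_B^q(\alpha)$, and $\lambda_L^q$. The constants of one random walk with rates
$q_{xy}$ are marked by the superscript ``rw''.

\begin{theorem}\label{thm.graph}
{\rm (i)} Under the assumptions of Theorem \ref{thm.gap},
$\lambda_P^q\ge\lambda_P^{\rm rw}/(CA^8T)$. If all sites have the same rate function,
then also $\lambda_P^q\le\lambda_P^{\rm rw}/T$.\\
{\rm (ii)} Under Assumption \ref{ass}, with the constant $C$ from \eqref{3.ent},
$$
  \lambda_M^q\ge\frac{\lambda_M^{\rm rw}}{C},\qquad
  \lambda_B^q(\alpha)\ge\frac{\lambda_M^{\rm rw}}{3C},\qquad
  \lambda_L^q\ge\frac{\lambda_L^{\rm rw}}{C}.
$$
\end{theorem}

\begin{remark}\rm
The passage from the complete graph to a general graph in (i) is due to Hermon and
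Salez \cite{HeSa19}. On a cube of side length $n$ in $\Z^d$, both $\lambda_P^{\rm rw}$
and $\lambda_L^{\rm rw}$ are of order $n^{-2}$. Thus, (i) gives the diffusive spectral
gap, with its sharp dependence on the density, for every rate function covered by
Theorem \ref{thm.gap}. Part (ii) contains the log-Sobolev inequality of Dai Pra and
Posta \cite{DaPo05} and extends it to site-dependent rates under \eqref{1.lsv} alone.
\qed
\end{remark}

\begin{proof}
By \eqref{2.palm}, the Dirichlet form equals
$$
  \E^q(f,g)=z_N\pi_{N-1}\Big[\frac12\sum_{x,y}q_{xy}(f_x-f_y)(g_x-g_y)\Big].
$$
For fixed $\zeta$, we apply the inequalities of the random walk to the function
$x\mapsto f_x(\zeta)$. This gives
$$
  \E^q(f,f)\ge\lambda_P^{\rm rw}\E_N(f),\quad
  \E^q(f,\log f)\ge\lambda_M^{\rm rw}J(f),\quad
  \E^q(\sqrt f,\sqrt f)\ge\lambda_L^{\rm rw}J(f).
$$
The lower bounds follow from Theorems \ref{thm.gap} and \ref{thm.ent} and from
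\eqref{1.rel}. For the upper bound, let $\psi$ be an eigenfunction of the walk for
$\lambda_P^{\rm rw}$ with $\sum_x\psi_x^2=1$, and let $f=\sum_x\psi_x\eta_x$. Then
$\E^q(f,f)=z_N\lambda_P^{\rm rw}$. By exchangeability,
$\Var(f)=\frac{L}{L-1}\Var(\eta_1)\ge z_NT$.
\end{proof}

\begin{appendix}
\section{Properties of the marginals and partition functions}\label{sec.app}

We start with the Poincar\'e inequality for one occupation number.

\begin{lemma}\label{lem.poin}
Under the assumptions of Theorem \ref{thm.gap}, there is a universal constant $C$ such
that $\Var_{\pi_{N-1}}(U)\le CA^2t_x\E_{N-1}(U)$ for all functions $U$ of $\zeta_x$.
\end{lemma}

\begin{proof}
Let $N\ge2$, as otherwise there is nothing to prove. In this proof, $\lesssim$ hides
universal constants. Write $c=c_x$, and let $a(n)$ be the mean jump rate $z_n$ of the
system without the site $x$. By Lemma \ref{lem.coup}, $a$ is nondecreasing and
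$a(n+1)\le2Aa(n)$ for $n\ge1$. The law $m_n$ of $\eta_x$ under $\pi_n$ satisfies
\begin{equation}\label{a.db}
  m_n(k+1)c(k+1)=m_n(k)a(n-k),
\end{equation}
so it is log-concave. Splitting the sum $z_n=\sum_km_n(k)c(k)$ after the index $j$ and
using \eqref{a.db}, we find that
\begin{equation}\label{a.z}
  z_n\le c(j)+a(n-j)\quad\mbox{for }0\le j\le n.
\end{equation}
By \eqref{2.oned} and \eqref{2.palm}, with $m=m_{N-1}$,
$$
  \E_{N-1}(U)\ge\frac12\sum_{k=1}^{N-1}m(k)c(k)(U(k)-U(k-1))^2.
$$

Let $j$ be a mode of $m$. Let $r$ be the minimum of $c(j+1)$ and $a(N-j)$, where the
first number is omitted if $j=N-1$ and the second one if $j=0$. By \eqref{a.db} and
monotonicity, $r\ge\max\{c(j),a(N-1-j)\}$. Thus, \eqref{a.z} and Lemma \ref{lem.coup}
give
\begin{equation}\label{a.r}
  r\ge\frac{z_{N-1}}{2}\ge\frac{z_N}{4A}.
\end{equation}
Log-concavity implies that $\sum_{i\ge k}m(i)\le m(k)/m(j)$ for $k\ge j$. With
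$G(k)=\sum_{i=j+1}^k|U(i)-U(i-1)|$, summation by parts yields
$$
  \sum_{k>j}m(k)G(k)^2\le\frac{2}{m(j)}\sum_{k>j}m(k)G(k)|U(k)-U(k-1)|.
$$
We apply the Cauchy-Schwarz inequality and $c(k)\ge r$ for $k>j$. The range $k<j$ is
treated in the same way, using \eqref{a.db} and $a(N-1-k)\ge r$. This shows that
$\Var_m(U)\le8\E_{N-1}(U)/(rm(j)^2)$.

Let $\sigma^2$ be the variance of $m_N$. By Lemma \ref{lem.coup}, the standard deviation
of $m$ is at most $\sigma+1$, so $1/m(j)\lesssim1+\sigma$ by Chebyshev's inequality.
It remains to show that
\begin{equation}\label{a.goal}
  (1+\sigma^2)z_N\lesssim A^2r\sigma^2.
\end{equation}
For $\sigma\ge1$, this follows from \eqref{a.r}. Let $\sigma<1$, let $i$ be a mode of
$m_N$, and set $\rho_\pm=m_N(i\pm1)/m_N(i)$. Then $m_N(i)\gtrsim1$, and
$\sigma^2\ge m_N(i)^2(\rho_++\rho_-)\gtrsim\rho_++\rho_-$. If $0<i<N$, then
$$
  \rho_+\rho_-=\frac{a(N-i)}{a(N-i+1)}\,\frac{c(i)}{c(i+1)}\ge\frac1{2A^2}.
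$$
Hence $\sigma^2\gtrsim1/A$, and \eqref{a.goal} follows again from \eqref{a.r}. If $i=0$,
then $a(N-1)\le a(N)\le c(1)$, so we may take $j=0$ and $r=c(1)$. By \eqref{a.z},
$z_N\le a(N)=r\rho_+\lesssim r\sigma^2$. If $i=N$, we may take $j=N-1$ and $r=a(1)$,
and $z_N\le c(N)=r\rho_-\lesssim r\sigma^2$.
\end{proof}

In the next two lemmas, we consider $\ell$ sites whose rates satisfy
\begin{equation}\label{a.V}
  |c_x(k+1)-c_x(k)|\le\Delta,\quad W_x(z)<\infty,\quad v_x(z)\le T_0z
  \quad\mbox{for }k\ge0,\ z>0.
\end{equation}
All constants depend only on $\Delta$ and $T_0$. We use the identity
\begin{equation}\label{a.gc}
  \mu_x^z[c_x(k)G(k)]=z\mu_x^z[G(k+1)].
\end{equation}
It shows that $\mu_x^z[c_x]=\Cov(c_x,k)=z$ and $\Var(c_x)\le\Delta z$.
Assumption \ref{ass} implies \eqref{a.V} with $T_0=B^2/\delta$. Indeed, for the rates
$\tilde c_x$, we have $\delta\tilde v_x(z)\le\Cov(\tilde c_x,k)=z$, and
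$\mu_x^z\le B^2\tilde\mu_x^z$.

The first lemma says that a block of sites behaves like a single site with a uniformly
increasing rate.

\begin{lemma}\label{lem.block}
Assume \eqref{a.V}. There is a constant $\ell_0\ge2$ with the following property.
If $\ell\ge\ell_0$, or if $\ell=1$ and the rate is nondecreasing, there exists a rate
function $\hat c$ with increments in $[1/T_0,\Delta]$ whose weights satisfy
$Z_j\asymp\ell^j\hat w(j)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality and \eqref{a.gc} give $v_x(z)\ge z/\Delta$. Since
$v_x=(z\partial_z)^2\log W_x$, the mean of $\mu_x^z$ is $\asymp z$ and
$\log W_x(z)\le T_0z$. Moreover, the centered log-Laplace transform of $\mu_x^z$ is
$\lesssim zt^2$ for $|t|\le1$. Choosing $t=\pm\min\{1,z^{-1/2}\}$ and using
$|y|^3\lesssim\cosh y-1$, we see that the third absolute central moment is
$\lesssim z+z^{3/2}$.

Let $R^z$ be the law of $\sum_x\eta_x$ under $\mu^z=\bigotimes_x\mu_x^z$, and let
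$X=\sum_xc_x(\eta_x)$. By \eqref{a.gc}, $\ell zR^z(i-1)=\mu^z[X;\sum_x\eta_x=i]$. Hence,
for every $\ell\ge1$,
\begin{equation}\label{a.up}
  \max_iR^z(i)\le\sum_i|R^z(i)-R^z(i-1)|
  \le\mu^z\Big[\Big|\frac{X}{\ell z}-1\Big|\Big]\le\Big(\frac{\Delta}{\ell z}\Big)^{1/2}.
\end{equation}
For $\ell\ge2$, we write $R^z$ as the convolution of the laws of two halves and apply
\eqref{a.up} to both. This gives $|R^z(i)-R^z(i-1)|\lesssim1/(\ell z)$ for all $i$.

For $s>0$, let $z(s)\asymp s/\ell$ be the parameter for which $R^z$ has mean $s$. The
variance $v\asymp s$ and the third cumulant $\kappa$, with
$|\kappa|\lesssim s+s^{3/2}\ell^{-1/2}$, are taken at this parameter. We claim that
\begin{equation}\label{a.low}
  R^{z(j)}(j)\asymp j^{-1/2}\quad\mbox{for integers }j\ge1.
\end{equation}
The upper bound is \eqref{a.up}. Write $R=R^{z(j)}$. By the Berry-Esseen theorem,
$$
  R\big([j-\eps\sqrt j,j+\eps\sqrt j]\big)\ge\frac\eps C-C(j^{-1/2}+\ell^{-1/2})
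  \quad\mbox{for }0<\eps\le1,
$$
and $R$ varies by at most $C\eps j^{-1/2}$ on this interval if $\ell\ge2$. Choosing first
$\eps$ small and then $j_0$, $\ell_0$ large, we obtain \eqref{a.low} for $j\ge j_0$ and
$\ell\ge\ell_0$. For $j<j_0$, the bounds $c_x(k)\le\Delta k$ and $\log W_x(z)\le T_0z$
give $R(j)\ge e^{-T_0\ell z}(\ell z/\Delta)^j/j!\gtrsim1$. If $\ell=1$ and the rate is
nondecreasing, $R$ is log-concave. Then Jensen's inequality for the piecewise linear
interpolation of $\log R$ and the Gaussian bound on the Shannon entropy yield
$$
  \log R(j)\ge\sum_iR(i)\log R(i)\ge-\frac12\log\Big(2\pi e\Big(v+\frac1{12}\Big)\Big),
$$
and \eqref{a.low} follows.

Define $\hat c(s)=\ell z(s)$ and $\hat c(0)=0$. We have $(\log\hat c)'=1/v$, so
$\hat c'=\ell z/v\in[1/T_0,\Delta]$, and $|(\log\hat c)''|=|\kappa|/v^3\lesssim s^{-3/2}$
for $s\ge1$. By the trapezoidal rule,
$$
  \sum_{i=1}^j\log\hat c(i)=\int_0^j\log\hat c(s)\,ds+\frac12\log j+O(1).
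$$
On the other hand, the function $\sum_x\log W_x(z(s))-s\log z(s)$ tends to zero as
$s\to0$ and has the derivative $-\log z(s)$. Therefore,
$$
  Z_j=R^{z(j)}(j)\,z(j)^{-j}\prod_xW_x(z(j))
  =R^{z(j)}(j)\,\ell^j\exp\Big(-\int_0^j\log\hat c(s)\,ds\Big).
$$
The last two displays and \eqref{a.low} prove the lemma.
\end{proof}

\begin{lemma}\label{lem.conc}
Assume \eqref{a.V}, and let $\ell\ge\ell_0$, $j\ge1$, and $X=\sum_xc_x(\eta_x)$. Every
probability density $f$ with respect to $\pi_j$ satisfies
$(\pi_j[fX]-\pi_j[X])^2\lesssim j\Ent(f)$.
\end{lemma}

\begin{proof}
Let $z=z(j)$. By \eqref{a.gc}, the derivative of $t\mapsto\log\mu_x^z[e^{tc_x}]$ lies
between $ze^{-\Delta|t|}$ and $ze^{\Delta|t|}$. Thus
$\log\mu_x^z[e^{t(c_x-z)}]\lesssim zt^2$ for $|t|\le2$. We split the sites into two
halves. The marginal of $\pi_j$ on either half has a density $\lesssim1$ with respect to
the product of the measures $\mu_x^z$. This follows from \eqref{a.up} for the other half
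and from \eqref{a.low}. By the Cauchy-Schwarz inequality,
$$
  \pi_j\big[e^{t(X-\ell z)}\big]\le Ce^{Cjt^2}\quad\mbox{for }|t|\le1.
$$
Since $|X-\ell z|\lesssim j$, this bound extends to all $t\in\R$. Consequently,
$(X-\ell z)/\sqrt j$ has a bounded sub-Gaussian norm, and after centering,
$\log\pi_j[e^{t(X-\pi_j[X])}]\le Cjt^2$. The variational formula for the entropy gives
$t(\pi_j[fX]-\pi_j[X])\le\Ent(f)+Cjt^2$, and we optimize over $t$.
\end{proof}

The last lemma uses a local average of the rates, as in \cite{CaPo07}.

\begin{lemma}\label{lem.lsv}
Condition \eqref{1.lsv} implies Assumption \ref{ass} with $\delta=\delta_0/k_0$ and
$B=B(\Delta,\delta_0,k_0)$.
\end{lemma}

\begin{proof}
Write $c=c_x$, and note that $c(k)\asymp k$. Let $I$, $I'$ be independent and uniform on
$\{0,\ldots,k_0-1\}$. Set $\tilde c(k)=\Ex[c(k+I-I')]$ for $k\ge k_0$ and
$\tilde c(k)=k\tilde c(k_0)/k_0$ for $k<k_0$. For $k\ge k_0$,
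$$
  \tilde c(k+1)-\tilde c(k)=\frac1{k_0}\Ex\big[c(k+k_0-I')-c(k-I')\big]\in[\delta,\Delta],
$$
and $\tilde c(k_0)/k_0$ lies in the same interval. Since
$|c(k+I-I')-c(k)|\le\Delta k_0$, we have
$\log\tilde c(k)=\Ex[\log c(k+I-I')]+O(k^{-2})$. Let $d=|I-I'|$ and
$Y(k)=\log c(k)-\log c(k-d)$, which is uniformly bounded for $k\ge k_0$. By symmetry,
$$
  \log\tilde c(k)-\log c(k)=\frac12\Ex[Y(k+d)-Y(k)]+O(k^{-2}).
$$
The sum over $k$ telescopes, so $\log(w/\tilde w)$ is bounded.
\end{proof}

\end{appendix}

\end{document}
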